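\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \c {\mathbf{c}}
\def \n {\mathbf{n}}
\def \p {\mathbf{p}}
\def \u {\mathbf{u}}
\def \v {\mathbf{v}}
\def \x {\mathbf{x}}
\def \y {\mathbf{y}}
\def \CF {\mathcal{CF}}
\def \CFL {\mathrm{CFL}}
\def \alt {\operatorname{alt}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Boolean combinations of context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Each Boolean function of $k$ variables defines a class of languages, obtained by
applying the function to $k$ context-free languages.  We determine all inclusions
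between these classes: the only ones are those which follow from the closure of
the context-free languages under union.

It follows that the Boolean hierarchy over the context-free languages is infinite,
that none of its levels is closed under complementation, and that it omits an
intersection of two context-free languages.  The levels are already distinct on
subsets of $a^*b^*c^*$.  We also show that neither the Boolean closure nor the
intersection closure of the context-free languages is closed under concatenation.

The proofs develop the method of stratified semilinear sets used by Liu and Weiner
and by Brough for intersections.
\end{abstract}

\section{Introduction}

A \emph{Boolean combination} of languages $L_1,\ldots,L_k$ over an alphabet $\Sigma$
is a language built from them by unions, intersections and complements in $\Sigma^*$.
Such a construction is described by a Boolean function $f$ of $k$ variables, and we
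write $\CF(f)$ for the class of languages obtained by applying $f$ to $k$
context-free languages.  The union of all these classes is the \emph{Boolean closure}
of the context-free languages.

It has been known since 1960 that the context-free languages are closed under union,
but not under intersection or complementation \cite{Sch}.  In 1973, Liu and Weiner
\cite{LW} showed that intersections of $k$ context-free languages are more expressive
than intersections of $k-1$, and Wotschke \cite{Wot} showed that finite intersections
do not exhaust the Boolean closure.  Brough \cite{Bro} repaired the proof of Liu and
Weiner, extended their theorem, and applied it to word problems of groups.  Following
her, we call an intersection of $k$ context-free languages \emph{$k$-$\CF$}, and call
a language \emph{poly-$\CF$} if it is $k$-$\CF$ for some $k$.  Related questions for
linear and for deterministic languages are studied in \cite{KMW} and \cite{YamDet}.

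Much less is known once complements are allowed.  Write $\CFL_1$ for the class of
context-free languages, and put
\begin{align*}
\CFL_{2j} &= \{L\setminus M \mid L\in \CFL_{2j-1},\ M\in \CFL_1\},\\
\CFL_{2j+1} &= \{L\cup M \mid L\in \CFL_{2j},\ M\in \CFL_1\}.
\end{align*}
These classes form the \emph{Boolean hierarchy} over the context-free languages.
It was studied by Yamakami and Kato \cite{YK} and by Yamakami \cite{Yam}, in analogy
with the Boolean hierarchy over NP \cite{CGH}.  Its first two levels differ because
complementation does not preserve context-freeness.  As far as we know, it has
remained open whether the hierarchy is infinite.

We prove that it is, by deciding for every pair of Boolean functions $f$ and $g$
whether $\CF(f)\subseteq \CF(g)$.  There is one obvious reason for such an inclusion:
$f$ may arise from $g$ by replacing each variable by a constant or by a disjunction
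of variables.  Our main result (Theorem~\ref{main}) says that there is no other.
The theorems of Liu and Weiner and of Wotschke are special cases.  The form of the
statement follows the embedding conjecture of Kosub and Wagner \cite{KW} for
partitions defined by NP sets; for context-free languages, no complexity-theoretic
assumption is needed.

Our starting point is the central step in Brough's proof
\cite[Section~3.2]{Bro}.  She studies a stratified linear set through the orthogonal
complement of its periods, and shows that it can account for at most one of a family
of pairwise crossing equalities.  For intersections, this gives a lower bound by
counting dimensions.  Complements of linear sets usually have full dimension, so we
use the same step differently.  We show that, close to a generic solution of the
equalities, every context-free language looks like a finite union of hyperplanes and
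open half-spaces.  After one more linear condition is imposed, such a union is either
everything or the complement of a subspace, and so behaves like a constant or a
disjunction.\\

Section~\ref{background} fixes notation and recalls the theorem of Ginsburg and
Spanier on bounded languages.  In Section~\ref{local}, we obtain the local description
just mentioned (Proposition~\ref{cells}).

In Section~\ref{classes}, we classify the classes $\CF(f)$ and deduce the results on
the Boolean hierarchy (Corollary~\ref{hierarchy}).  We also show that both the Boolean
hierarchy and the intersection hierarchy are strict within $a^*b^*c^*$
(Theorem~\ref{three}).  The final section applies the local description to
concatenation and Kleene star.

\section{Background and notation}\label{background}

\subsection{Notation}

We write $\N_0$ for the non-negative integers and $[k]$ for $\{1,\ldots,k\}$.
All vector spaces are finite-dimensional over $\Q$.  The standard basis vectors of
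$\Q^r$ are $e_1,\ldots,e_r$, and $\v(i)$ is the $i$-th component of $\v$.
Hyperplanes, and the boundaries of half-spaces, always pass through the origin.

For a finite set $P$ of vectors, $\spn{P}$ is its span, and
\[ C(P) = \Bigl\{\sum_{\p\in P}\alpha_{\p}\p \Bigm| \alpha_{\p}\in \Q,\ \alpha_{\p}>0\Bigr\}, \]
with $C(\emptyset)=\{\mathbf{0}\}$.  We shall use the fact that finitely many proper
subspaces of a vector space cannot cover a non-empty open subset of it.

\subsection{Basic properties of the classes $\CF(f)$}

We regard a Boolean function of $k$ variables as a map $f$ from the subsets of $[k]$
to $\{0,1\}$.  For $L_1,\ldots,L_k\subseteq \Sigma^*$, we then have
\[ f(L_1,\ldots,L_k) = \{w\in \Sigma^* \mid f(\{i \mid w\in L_i\})=1\}. \]
For example, the $k$-$\CF$ languages form the class $\CF(\wedge_k)$, where
$\wedge_k(S)=1$ only for $S=[k]$.  An induction on $k$ gives $\CFL_k=\CF(d_k)$, where
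$d_k(S)=1$ if and only if $S$ is non-empty and its largest element is odd.

Let $f$ and $g$ have $k$ and $l$ variables respectively.  We write $f\preceq g$ if
there are subsets $J_0,J_1,\ldots,J_k$ of $[l]$ such that
\[ f(S)=g(\varphi(S)) \text{ for all } S\subseteq [k], \quad\text{where}\quad
\varphi(S)=J_0\cup\bigcup_{i\in S}J_i. \]
Any such map $\varphi$ preserves inclusions and binary unions.

\begin{observation}\label{easy}
If $f\preceq g$, then $\CF(f)\subseteq \CF(g)$.
\end{observation}
\begin{proof}
Let $L_1,\ldots,L_k\subseteq \Sigma^*$ be context-free.  Put $M_t=\Sigma^*$ for
$t\in J_0$, and $M_t=\bigcup\{L_i \mid t\in J_i\}$ for the other $t\in [l]$.
Each $M_t$ is context-free, and $f(L_1,\ldots,L_k)=g(M_1,\ldots,M_l)$.
\end{proof}

\subsection{Semilinear sets}

For $\c\in \N_0^r$ and a finite set $P\subseteq \N_0^r$ of \emph{periods}, the
\emph{linear set} $L(\c;P)$ consists of the vectors
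$\c+\sum_{\p\in P}\beta_{\p}\p$ with all $\beta_{\p}\in \N_0$.  Finite unions of
linear sets are called \emph{semilinear}.  The semilinear subsets of $\N_0^r$ are
closed under the Boolean operations \cite[Section~5.6]{Gin}.

The set $P$ is \emph{stratified} if every period has at most two non-zero components,
and no two periods have supports $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$.
A \emph{stratified semilinear set} is a finite union of linear sets with stratified
sets of periods.  The following result is due to Ginsburg and Spanier.

\begin{theorem}\label{GS}{\rm \cite[Theorem~5.4.2]{Gin}}
Let $a_1,\ldots,a_r$ be distinct letters and let $S\subseteq \N_0^r$.  The language
$\{a_1^{\n(1)}\ldots a_r^{\n(r)} \mid \n\in S\}$ is context-free if and only if $S$ is
a stratified semilinear set.
\end{theorem}

\begin{corollary}\label{exponents}
Let $M$ be context-free, let $x_1,\ldots,x_r$ be letters, not necessarily distinct,
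and let $w_1,\ldots,w_r$ be words.  Then
\[ S=\{\n\in \N_0^r \mid x_1^{\n(1)}w_1\ldots x_r^{\n(r)}w_r\in M\} \]
is a stratified semilinear set.
\end{corollary}
\begin{proof}
The language associated with $S$ in Theorem~\ref{GS} is the image of $M$ under a
rational transduction, so it is context-free.
\end{proof}

Recognising stratified semilinear sets is difficult in general: Cadilhac \cite{Cad}
has reduced the solvability of polynomial equations over $\Q$ to this problem.
We shall need only necessary conditions.

\section{Context-free languages near a diagonal}\label{local}

\subsection{From linear sets to cones}

We first remove the constant vectors and congruence conditions from a semilinear set,
by looking at highly divisible multiples of a vector.  A passage from stratified sets
to cones was also used, for integral polyhedra, in \cite{LPS}.

\begin{lemma}\label{infinity}
Let $S\subseteq \N_0^r$ be a stratified semilinear set.  There is a finite union
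$S^\infty$ of sets $C(P)$, with each $P$ stratified, such that for every $\x\in \Q^r$
and all sufficiently large $N$ (depending on $\x$),
\[ N!\,\x\in S \iff \x\in S^\infty. \]
\end{lemma}
\begin{proof}
The conclusion is preserved by finite unions, so let $S=L(\c;P)$ with $P$ stratified.
Call a subset $P'$ of $P$ \emph{admissible} if
\[ -\c=\sum_{\p\in P}\beta_{\p}\p+\sum_{\p\in P'}\gamma_{\p}\p \]
for some $\beta_{\p}\in \N_0$ and $\gamma_{\p}\in \Z$.  Let $S^\infty$ be the union of
the sets $C(P')$ with $P'$ admissible.

If $P'$ is admissible and $\x=\sum_{\p\in P'}\alpha_{\p}\p$ with all $\alpha_{\p}>0$,
then
\[ N!\,\x=\c+\sum_{\p\in P}\beta_{\p}\p+\sum_{\p\in P'}(\gamma_{\p}+N!\,\alpha_{\p})\p. \]
For large $N$, all coefficients are non-negative integers, and so $N!\,\x\in S$.

Conversely, suppose that $N!\,\x=\c+\sum_{\p\in P}\beta^N_{\p}\p$, with
$\beta^N_{\p}\in \N_0$, for all $N$ in an infinite set $I$ of positive integers.
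By Dickson's lemma, there are $N_1<N_2$ in $I$ with
$\beta^{N_1}_{\p}\leq \beta^{N_2}_{\p}$ for every $\p$.  Let $P'$ be the set of periods
for which this inequality is strict, and let $K=N_2!-N_1!$.  Then $K\x$ is a
combination of the elements of $P'$ with positive integer coefficients, so
$\x\in C(P')$.  Now take $N\in I$ such that $K$ divides $N!$.  The equation
$-\c=\sum_{\p\in P}\beta^N_{\p}\p-N!\,\x$ shows that $P'$ is admissible.
Hence $\x\in S^\infty$.
\end{proof}

Next we describe the directions in which a cone can be entered from a given point.

\begin{lemma}\label{germ}
Let $P\subseteq \Q^r$ be finite and let $\x,\v\in \Q^r$.  The following hold for all
sufficiently small rational $\epsilon>0$.
\begin{enumerate}
\item If there is no $P_0\subseteq P$ with $\x\in C(P_0)$, then
$\x+\epsilon\v\notin C(P)$.
\item If $\x\in C(P_0)$ with $P_0\subseteq P$, then $\x+\epsilon\v\in C(P)$ if and only
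if $\v\in \spn{P_0}+C(P\setminus P_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of the sets $C(P_0)$ with $P_0\subseteq P$ is the cone of non-negative
combinations of $P$, which is an intersection of finitely many closed half-spaces.
A point outside one of these half-spaces remains outside after a small displacement.
This proves the first part.

For the second, if $\x+\epsilon\v\in C(P)$, then subtracting $\x\in \spn{P_0}$ and
dividing by $\epsilon$ gives $\v\in \spn{P_0}+C(P\setminus P_0)$.  Conversely, suppose
that $\v$ lies in this set, and add $\epsilon$ times its expression to that of $\x$.
The coefficients on $P\setminus P_0$ are positive, and those on $P_0$ remain positive
when $\epsilon$ is small.
\end{proof}

\begin{proposition}\label{tangent}
Let $S_1,\ldots,S_l\subseteq \N_0^r$ be stratified semilinear sets.  There is a finite
collection $\mathcal{P}$ of stratified sets with the following property.  For every
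$\x\in \Q^r$ with positive components, there exist $Y_1,\ldots,Y_l\subseteq \Q^r$ such
that:
\begin{enumerate}
\item each $Y_t$ is a finite union of sets $\spn{P}+C(Q)$, where $P\in \mathcal{P}$,
$\x\in \spn{P}$ and $Q$ is finite;
\item for every $\v\in \Q^r$, there are positive rationals $\alpha,\beta$ such that
$\alpha\x+\beta\v\in \N_0^r$ and, for all $t\in [l]$,
\[ \alpha\x+\beta\v\in S_t \iff \v\in Y_t. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Write each $S_t^\infty$ as a finite union of cones $C(P)$, as in
Lemma~\ref{infinity}, and let $\mathcal{P}$ consist of all subsets of the sets $P$
that occur.  Given $\x$, consider each cone $C(P)$ of $S_t^\infty$ for which
$\x\in C(P_0)$ for some $P_0\subseteq P$.  Choose one such $P_0$, and let $Y_t$ be the
union of the resulting sets $\spn{P_0}+C(P\setminus P_0)$.

Let $\v\in \Q^r$.  By Lemma~\ref{germ}, we can choose a rational $\epsilon>0$ such that
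$\x+\epsilon\v$ has positive components, and lies in $S_t^\infty$ exactly when
$\v\in Y_t$, for all $t$.  By Lemma~\ref{infinity}, the numbers $\alpha=N!$ and
$\beta=N!\,\epsilon$ have the required property when $N$ is large.
\end{proof}

\subsection{Crossing pairs}

The next lemma is the form we need of Brough's argument
\cite[Lemmas~3.6 and~3.7 and Proposition~3.8]{Bro}.  We allow additional coordinates
on both sides of the crossing pairs, so we include a proof.

\begin{lemma}\label{bridge}
Let $P\subseteq \N_0^r$ be stratified, and let $I=\{h+1,\ldots,h+2n\}\subseteq [r]$.
Let $\Q^I$ be the space of vectors supported in $I$.  If $\spn{P}$ contains
$e_{h+i}+e_{h+n+i}$ for all $i\in [n]$, then $\spn{P}\cap \Q^I$ has codimension at
most one in $\Q^I$.
\end{lemma}
\begin{proof}
Form a graph on $[r]$ whose edges are the two-element supports of periods in $P$.
We first show that there cannot be distinct components $\Lambda,\Lambda'$ with
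$i,j\in \Lambda$, $i',j'\in \Lambda'$ and $i<i'<j<j'$.  Say that an edge $\{s,t\}$
\emph{covers} the vertices strictly between $s$ and $t$.  Since $P$ is stratified, an
edge of $\Lambda$ covers both or neither of the ends of each edge of $\Lambda'$.
It therefore covers both or neither of $i'$ and $j'$.  But a path from $i$ to $j$ has
an odd number of edges covering $i'$ and an even number covering $j'$, which is a
contradiction.

Every period is supported in a single component.  So $\spn{P}^\perp$ is the direct
sum, over the components $\Lambda$, of its subspaces $A_\Lambda$ of vectors supported
in $\Lambda$.  For a vector in $\spn{P}^\perp$, the value at one end of an edge
determines the value at the other, and thus $\dim A_\Lambda\leq 1$.

Suppose that $\y\in A_\Lambda$ does not vanish on $I$.  By hypothesis,
$\y(h+i)=-\y(h+n+i)$ for all $i\in [n]$, so $\Lambda$ contains both $h+i$ and $h+n+i$
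for some $i$.  Any two different pairs of this form interleave, so by the first
paragraph there is at most one such component.  Hence the restrictions to $I$ of the
vectors in $\spn{P}^\perp$ form a space of dimension at most one.  Its orthogonal
complement in $\Q^I$ is $\spn{P}\cap \Q^I$.
\end{proof}

\subsection{The languages $D_i$}\label{Di}

Fix $k\geq 1$.  A \emph{block} is a word $u_1cu_2c\ldots u_{2k}c$ with
$u_1,\ldots,u_{2k}\in \{a,b\}^*$.  The blocks form a regular language $B$, and a word
of $B^*$ factorises uniquely into blocks.  For $i\in [k]$, define
\[ D_i=\{u_1c\ldots u_{2k}c\in B \mid u_i\neq u_{k+i}\}. \]
We have $u_i\neq u_{k+i}$ exactly when $u_ic$ and $u_{k+i}c$ have different letters at
some common position.  A nondeterministic automaton can check this with one counter,
which first increases and then decreases.  Thus $D_i$ is a one-turn one-counter
language, and in particular it is context-free.

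For $d,m\geq 1$, let
\[ R_{d,m}=\bigl((a^*b)^d\,c\bigr)^{2km}\subseteq B^m. \]
A word in $R_{d,m}$ is determined by the vector of lengths of its $2kdm$ runs of $a$,
some of which may be empty.  Let
\[ V=V_1\oplus\cdots\oplus V_m, \qquad V_j=V_{j,1}\oplus\cdots\oplus V_{j,k},
\qquad V_{j,i}=\Q^d. \]
The \emph{difference vector} of $w\in R_{d,m}$ is the element of $V$ whose component in
$V_{j,i}$ is obtained, in the $j$-th block of $w$, by subtracting the run lengths of
$u_{k+i}$ from those of $u_i$.  So the $j$-th block of $w$ lies in $D_i$ if and only if
this component is non-zero.

A \emph{cell} is a subset $W+C(Q)$ of $V$, where $Q\subseteq V$ is finite and $W$ is a
subspace such that $W\cap V_j$ has codimension at most one in $V_j$ for every $j$.
The cell is invariant under translation by $W$.  If $m=1$, then $\dim V/W\leq 1$, and
so every cell is a hyperplane, an open half-space or the whole of $V$.

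\begin{proposition}\label{cells}
Let $M_1,\ldots,M_l$ be context-free languages, and let $d,m\geq 1$.  There exist
$X_1,\ldots,X_l\subseteq V$, each a finite union of cells, with the following
property.  For every $\v\in V$, there is a word $w\in R_{d,m}$ whose difference vector
is a positive multiple of $\v$, and such that for all $t\in [l]$,
\[ w\in M_t \iff \v\in X_t. \]
\end{proposition}
\begin{proof}
Put $n=kd$ and $r=2nm$.  By Corollary~\ref{exponents}, the run lengths of the words in
$M_t\cap R_{d,m}$ form a stratified semilinear set $S_t\subseteq \N_0^r$.  Let
$\mathcal{P}$ be the collection given by Proposition~\ref{tangent}.

Let $\delta:\Q^r\to V$ be the linear map taking run lengths to difference vectors.
Its kernel $Z$, the \emph{diagonal}, is spanned by the vectors $e_{h+i}+e_{h+n+i}$
with $h\in \{0,2n,\ldots,2n(m-1)\}$ and $i\in [n]$.  Choose $\x\in Z$ with positive
components, lying outside every $\spn{P}$ with $P\in \mathcal{P}$ and
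$Z\not\subseteq \spn{P}$.  Let $Y_1,\ldots,Y_l$ be the sets which
Proposition~\ref{tangent} associates with $\x$, and put $X_t=\delta(Y_t)$.

Consider one of the sets $\spn{P}+C(Q)$ making up $Y_t$.  Since $\x\in \spn{P}$, we
have $Z\subseteq \spn{P}$.  So Lemma~\ref{bridge} applies to the $2n$ coordinates of
each block, and $\delta(\spn{P})$ meets each $V_j$ in codimension at most one.
Thus $X_t$ is a finite union of cells.  Also $Y_t+Z=Y_t$, so $Y_t=\delta^{-1}(X_t)$.

Given $\v\in V$, take $\v'\in \delta^{-1}(\v)$, and let $\alpha,\beta$ be given for
$\v'$ by Proposition~\ref{tangent}.  The word with run lengths $\alpha\x+\beta\v'$ has
difference vector $\beta\v$, and lies in $M_t$ exactly when $\v\in X_t$.
\end{proof}

\section{The classes $\CF(f)$}\label{classes}

\subsection{The classification}

We need one more geometric lemma.

\begin{lemma}\label{restrict}
Let $X$ be a finite union of subsets of a vector space $V$, each of which is a
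hyperplane, an open half-space or $V$.  Then $V$ has a subspace $U$ of codimension at
most one such that $U\setminus X$ is either empty or a subspace.
\end{lemma}
\begin{proof}
If one of the subsets is a hyperplane or $V$, take it as $U$.  Otherwise there are
linear forms $\lambda_1,\ldots,\lambda_s$, with $s\geq 0$, such that $\v\in X$ if and
only if some $\lambda_i(\v)$ is positive.  Let $U$ be the kernel of
$\lambda_1+\cdots+\lambda_s$.  Numbers with sum zero are all non-positive only if they
are all zero, so $U\setminus X$ is the common kernel of the $\lambda_i$.
\end{proof}

For a Boolean function $f$ of $k$ variables, define the language
\[ H_f=f(D_1,\ldots,D_k)\subseteq \{a,b,c\}^*. \]

\begin{theorem}\label{main}
For Boolean functions $f$ and $g$, the following are equivalent.
\begin{enumerate}
\item $f\preceq g$.
\item $\CF(f)\subseteq \CF(g)$.
\item $H_f\in \CF(g)$.
\end{enumerate}
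\end{theorem}
\begin{proof}
The first statement implies the second by Observation~\ref{easy}, and the second
implies the third since each $D_i$ is context-free.  So suppose that
$H_f=g(M_1,\ldots,M_l)$ with each $M_t$ context-free.  Apply Proposition~\ref{cells}
with $m=1$ and $d=l+1$.  For $\v\in V$, let $\sigma(\v)$ be the set of $i\in [k]$ such
that $\v$ has a non-zero component in $V_{1,i}$.  The word corresponding to $\v$ lies
in $D_i$ exactly when $i\in \sigma(\v)$, and hence
\begin{equation}\label{identity}
f(\sigma(\v))=g(\{t \mid \v\in X_t\}) \quad\text{for all } \v\in V.
\end{equation}

For each $t$, let $U_t$ be the subspace given for $X_t$ by Lemma~\ref{restrict}, and
put $K_t=U_t\setminus X_t$.  Let $J_0$ be the set of $t$ for which $K_t$ is empty;
for all other $t$, the set $K_t$ is a subspace.  The intersection $U$ of the $U_t$ has
codimension at most $l$, whereas $\dim V_{1,i}=l+1$.  We can therefore choose a
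non-zero $\v_i\in U\cap V_{1,i}$ for each $i\in [k]$.  Define
\[ J_i=\{t\in [l]\setminus J_0 \mid \v_i\notin K_t\}. \]

Let $S\subseteq [k]$, and let $A$ be the span of the $\v_i$ with $i\in S$.
If $t\in J_i$ for some $i\in S$, then $A\cap K_t$ is a proper subspace of $A$.
Choose $\v\in A$ outside all of these subspaces, and with a non-zero coefficient on
every $\v_i$ with $i\in S$.  (If $S$ is empty, then $\v=\mathbf{0}$.)
Then $\sigma(\v)=S$.  Since $\v\in U$, we have $\v\in X_t$ if and only if
$\v\notin K_t$.  This holds for $t\in J_0$, and for $t\in J_i$ with $i\in S$.
It fails for every other $t$, because then $A\subseteq K_t$.  So (\ref{identity})
becomes
\[ f(S)=g\Bigl(J_0\cup\bigcup_{i\in S}J_i\Bigr). \]
The sets $J_0,\ldots,J_k$ do not depend on $S$, and thus $f\preceq g$.
\end{proof}

In particular, it is decidable from $f$ and $g$ whether $\CF(f)\subseteq \CF(g)$.
The same classification holds for every union-closed family of context-free languages
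containing the one-turn one-counter languages, such as the linear languages and the
one-counter languages.  Indeed, Observation~\ref{easy} holds for such a family, and the
family contains each $D_i$.

\subsection{The Boolean hierarchy}

To apply Theorem~\ref{main}, we count changes of value along chains, as is customary
for the Boolean hierarchy over NP.  Let $\alt(f)$ be the greatest number of times that
$f$ changes value along an increasing chain of sets.  This is at most the number of
variables of $f$.  If $f\preceq g$, then $\alt(f)\leq \alt(g)$, since the map $\varphi$
preserves inclusions.

\begin{corollary}\label{hierarchy}
Let $k\geq 1$.
\begin{enumerate}
\item $\CFL_{k+1}$ contains a language which is not a Boolean combination of $k$
context-free languages.  In particular, $\CFL_k\subsetneq \CFL_{k+1}$.
\item $\CFL_k$ is not closed under complementation.
\item The $2$-$\CF$ language $H_{\wedge_2}$ does not lie in $\CFL_k$.  Hence the union
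of the Boolean hierarchy is properly contained in the Boolean closure.
\end{enumerate}
\end{corollary}
\begin{proof}
The chain $\emptyset\subset [1]\subset\cdots\subset [k]$ shows that $\alt(d_k)=k$.
So $d_{k+1}\preceq g$ fails for every $g$ with $k$ variables.  The inclusion
$\CFL_k\subseteq \CFL_{k+1}$ is obtained by taking the last language to be empty.

If $\CFL_k$ were closed under complementation, then $1-d_k=d_k\circ\varphi$ for some
$\varphi$ as in the definition of $\preceq$.  The function $d_k$ would change value at
each step of the chain
$\varphi(\emptyset)\subseteq \varphi([1])\subseteq\cdots\subseteq \varphi([k])$.
This would be a strictly increasing chain of $k+1$ subsets of $[k]$, forcing
$\varphi(\emptyset)=\emptyset$.  But then $1-d_k(\emptyset)=d_k(\emptyset)$, which is
impossible.

Finally, $d_k(S\cup T)$ always equals $d_k(S)$ or $d_k(T)$.  Since $\varphi$ preserves
binary unions, every $f\preceq d_k$ has the same property.  The function $\wedge_2$
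does not, as the sets $\{1\}$ and $\{2\}$ show.
\end{proof}

Other usual definitions of a Boolean hierarchy also give infinite hierarchies.
For the symmetric difference of $k$ languages, the value of $\alt$ is $k$.  For the
union of $k$ differences $L_i\setminus M_i$, it is $2k$, as one sees by making the
variables for $L_1,M_1,L_2,M_2,\ldots$ true in turn.  In both cases, each level
contains a language outside the previous one.

\subsection{Intersections and unions}

A \emph{maximal zero} of $f$ is a set $S$ which is maximal under inclusion subject to
$f(S)=0$.

\begin{corollary}\label{monotone}
Let $f$ be non-constant.  Then $H_f$ is $l$-$\CF$ if and only if $f$ is monotone and
has at most $l$ maximal zeros.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}, $H_f$ is $l$-$\CF$ exactly when $f$ is a conjunction of $l$
clauses, each a disjunction of variables or a constant.  The zeros of a clause other
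than the constant $1$ are all the subsets of one fixed set, and every set arises in
this way.  So the condition is that the zeros of $f$ are the subsets of at most $l$
fixed sets, which is equivalent to the one stated.
\end{proof}

Taking $f=\wedge_k$ recovers the hierarchy theorem of Liu and Weiner, and taking $f$ to
be negation recovers Wotschke's theorem.  The union of an $m$-$\CF$ language and an
$n$-$\CF$ language is $mn$-$\CF$ by distributivity \cite[Proposition~2.1]{Bro}.
This bound is best possible, since the function
$(x_1\wedge\cdots\wedge x_m)\vee(y_1\wedge\cdots\wedge y_n)$ has $mn$ maximal zeros.

\subsection{Subsets of $a^*b^*c^*$}

The bounded languages used so far have more runs as the number of context-free
languages grows, as do those of \cite{LW} and \cite{Bro}.  For the strictness of the
hierarchies, three runs are enough.

For integers $s<s'$, let $N(s,s')$ be the set of words $a^{n_1}b^{n_2}c^{n_3}$ such that
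\[ n_1-n_3<s(n_2-n_3) \quad\text{or}\quad n_1-n_3>s'(n_2-n_3). \]
A single linear inequality can be checked with one counter, so $N(s,s')$ is
context-free.

\begin{theorem}\label{three}
Let $k\geq 2$.  Neither of the following subsets of $a^*b^*c^*$ is a Boolean
combination of $k-1$ context-free languages:
\begin{enumerate}
\item the $k$-$\CF$ language $N(1,2)\cap N(3,4)\cap\cdots\cap N(2k-1,2k)$;
\item the language $d_k\bigl(N(-1,1),N(-2,2),\ldots,N(-k,k)\bigr)$, which lies in
$\CFL_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L$ be either language, and suppose that $L=g(M_1,\ldots,M_l)$ with each $M_t$
context-free.  Apply Proposition~\ref{tangent} to the sets of exponent vectors of the
languages $M_t\cap a^*b^*c^*$, with $\x=(1,1,1)$.  No period in a stratified set is a
non-zero multiple of $\x$, so each space $\spn{P}$ containing $\x$ has dimension at
least two.  Hence $Y_t$ is a finite union of planes containing $\x$, open half-spaces,
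and possibly $\Q^3$.

Consider the affine line of points $\v_p=(p,1,0)$, for $p\in \Q$.  A plane containing
$\x$ meets this line in at most one point.  An open half-space meets it in a ray, in
the whole line, or not at all.  So there is a finite set $F\subseteq \Q$ such that,
along any increasing sequence in $\Q\setminus F$, the truth of $\v_p\in Y_t$ changes
at most twice for each $t$.  Thus the value
\[ \chi(p)=g(\{t \mid \v_p\in Y_t\}) \]
changes at most $2l$ times along such a sequence.

On the other hand, $\chi(p)$ records whether $L$ contains a certain word with
exponents $\alpha\x+\beta\v_p$, where $\beta>0$.  This word lies in $N(s,s')$ if and
only if $p\notin [s,s']$.  For the first language, take a point outside $F$ in each of
the intervals
\[ (0,1),\ (1,2),\ \ldots,\ (2k,2k+1), \]
and for the second, in each of
\[ (-k-1,-k),\ \ldots,\ (-2,-1),\ (-1,1),\ (1,2),\ \ldots,\ (k,k+1). \]
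In both cases, $\chi$ alternates along these $2k+1$ points.  Hence $l\geq k$.
\end{proof}

Three runs cannot be reduced to two.  A subset of $a^*b^*$ in the Boolean closure has
a semilinear set of exponent vectors.  Every finite subset of $\N_0^2$ is stratified,
so such a language is context-free by Theorem~\ref{GS}.

\section{Concatenation and star}

We now use Proposition~\ref{cells} with more than one block.  A cell constrains each
block through at most one linear form, so a block can be altered in many directions
without leaving a given small collection of cells.

\begin{theorem}\label{concatBool}
The concatenation of a language in $\CFL_2$ with a regular language need not lie in
the Boolean closure of the context-free languages.
\end{theorem}
\begin{proof}
Take $k=1$ in Section~\ref{Di}, and put $D=D_1$ and $E=B\setminus D$.  The language
$(BB)^*DE$ is the difference of the context-free languages $(BB)^*DB$ and $B^*D$.
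Let $L=(BB)^*DEB^*$, and suppose that $L=g(M_1,\ldots,M_l)$ with each $M_t$
context-free.  Apply Proposition~\ref{cells} with $d=l+1$ and $m=l+2$.

We construct $\v_0,\ldots,\v_{l+1}\in V$ such that $\v_j$ has non-zero components in
exactly $V_1,\ldots,V_j$, and such that the sets $T_j=\{t \mid \v_j\in X_t\}$ satisfy
$T_0\subseteq\cdots\subseteq T_{l+1}$.  Let $\v_0=\mathbf{0}$.  Given $\v_{j-1}$, choose
for each $t\in T_{j-1}$ a cell $W_t+C(Q_t)$ of $X_t$ containing it.  Since
$\dim V_j=l+1$, there is a non-zero $\u\in V_j$ lying in all these $W_t$.  The vector
$\v_j=\v_{j-1}+\u$ lies in all the chosen cells, as required.

The word corresponding to $\v_j$ belongs to $D^jE^{m-j}$.  As $j<m$, it lies in $L$ if
and only if $j$ is odd.  So $g(T_j)\neq g(T_{j-1})$ for $1\leq j\leq l+1$.  This gives
a strictly increasing chain of $l+2$ subsets of $[l]$, which is impossible.
\end{proof}

\begin{theorem}\label{concatPoly}
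The concatenation of a $2$-$\CF$ language with a regular language need not be
poly-$\CF$.
\end{theorem}
\begin{proof}
Take $k=2$.  The language $B^*(D_1\cap D_2)=B^*D_1\cap B^*D_2$ is $2$-$\CF$.  Let
$L=B^*(D_1\cap D_2)B^*$, and suppose that $L=M_1\cap\cdots\cap M_l$ with each $M_t$
context-free.  Apply Proposition~\ref{cells} with $d=m=l$.  A vector lies in
$X_1\cap\cdots\cap X_l$ if and only if, for some $j$, its components in $V_{j,1}$ and
$V_{j,2}$ are both non-zero.

For $0\leq t\leq l$, we construct a vector $\v_t\in V_1\oplus\cdots\oplus V_t$ which
lies in $X_s$ for all $s\leq t$, and whose component in each $V_j$ belongs to
$V_{j,1}\cup V_{j,2}$.  The case $t=l$ will be a contradiction.

Let $\v_0=\mathbf{0}$.  Given $\v_{t-1}$, choose for each $s<t$ a cell $W_s+C(Q_s)$ of
$X_s$ containing it.  Since $t-1<d$, there are non-zero vectors $\u_1\in V_{t,1}$ and
$\u_2\in V_{t,2}$ lying in all these $W_s$.  By the first paragraph,
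$\v_{t-1}+\u_1+\u_2$ lies in $X_t$, say in its cell $W+C(Q)$.  Write $W\cap V_t$ as the
kernel of a linear form $\lambda$ on $V_t$, which may be zero.

If $\lambda(\u_1)\neq 0$, let $\u$ be the multiple of $\u_1$ with
$\lambda(\u)=\lambda(\u_1+\u_2)$.  Otherwise let $\u=\u_2$.  In either case,
$\u_1+\u_2-\u\in W$, so $\v_t=\v_{t-1}+\u$ lies in $X_t$.  It also lies in $X_s$ for
each $s<t$, because $\u\in W_s$.
\end{proof}

\begin{corollary}
Neither the Boolean closure of the context-free languages nor the class of
poly-$\CF$ languages is closed under concatenation or under Kleene star.
\end{corollary}
\begin{proof}
Only the star remains to be considered.  For $L_1,L_2\subseteq \Sigma^*$ and new
letters $\#$ and $\$$, we have
\[ (\#L_1\cup L_2\$)^*\cap \#\Sigma^*\$=\#L_1L_2\$. \]
Both classes are closed under union, under intersection with regular languages, and
under adding or removing end markers.  So closure under star would imply closure under
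concatenation.
\end{proof}

\subsection{An undetermined case}

Our arguments depend on the fact that a context-free grammar cannot check two crossing
equalities independently.  Tree-adjoining grammars and multiple context-free grammars
can, since they generate $\{uc\,uc \mid u\in \{a,b\}^*\}$.  Proposition~\ref{cells}
therefore fails for them, and other test languages would be needed to answer the
following question.

\begin{question}
Does the equivalence of the first two statements of Theorem~\ref{main} remain true
when the context-free languages are replaced by the tree-adjoining languages, or by
the multiple context-free languages?
\end{question}

\end{document}
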